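\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand\zz{\mathbb{Z}}
\newcommand\qq{\mathbb{Q}}
\newcommand\rr{\mathbb{R}}
\newcommand\cc{\mathbb{C}}
\newcommand\ee{\mathbf{e}}
\newcommand\abar{\underline{a}}
\newcommand\DD{\mathcal{D}(N,n)}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\setcounter{tocdepth}{2}

\begin{center}
\large A short proof of the cocycle relation for smoothed\\ multiple elliptic Gamma functions

\medskip \textit{Jumps, residues and characters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
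\begin{center}\textbf{Abstract:}\end{center}
Morain proved that the multiple elliptic Gamma functions of a rank $n$ lattice, once smoothed at level $N$, satisfy an $n$-term cocycle relation up to a root of unity of order dividing $\prod_{p \mid N} p^{\lfloor n/(p-1)\rfloor}$. We give a short proof of this theorem for all $n, N \geq 2$, starting from the definition of these functions as infinite products. For dependent linear forms, the relation says that the jumps of a compactly supported step function add up to zero. For independent forms, it says that the residues of a meromorphic function add up to zero. Smoothing turns the residue at the origin into a finite character sum, whose denominator is read off term by term.

\tableofcontents

\section{Introduction}

Write $\ee(z) = e^{2i\pi z}$. The simplest of the functions considered in this paper is the product
$$\theta(z,\tau) = \prod_{m \geq 0} \bigl(1-\ee((m+1)\tau - z)\bigr)\bigl(1-\ee(m\tau+z)\bigr), \qquad z \in \cc,\ \Im \tau > 0.$$
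A matrix in $\mathrm{SL}_2(\zz)$, acting by $(z,\tau) \mapsto \left(\frac{z}{c\tau+d}, \frac{a\tau+b}{c\tau+d}\right)$, multiplies $\theta$ by the exponential of a rational function of $z$ and $\tau$. When $N \mid c$ this factor almost disappears from the smoothed quotient $\theta(z,\tau)^N/\theta(Nz,N\tau)$, which only picks up a twelfth root of unity. Special values of this quotient give the elliptic units attached to imaginary quadratic fields.

For $\mathrm{SL}_3(\zz)$ the role of $\theta$ is played by Ruijsenaars' elliptic Gamma function \cite{Rui}. Its transformation laws were found by Felder and Varchenko \cite{FV} and put in geometric form by Felder, Henriques, Rossi and Zhu \cite{FHRZ}. Bergeron, Charollois and Garc\'ia \cite{BCG} conjecture that its smoothed values are units above complex cubic fields, and Gray \cite{Gray} has used the smoothed cocycle relation in rank $3$ to remove an auxiliary choice from their construction. In higher rank one has the functions of Nishizawa \cite{Nis}, whose modular property is due to Narukawa \cite{Nar}. Morain arranged them into geometric families \cite{MorI}, proved a cocycle relation for the smoothed families \cite{MorII}, and used them to construct conjectural units above fields with one complex place \cite{MorIII}. Our purpose is to give a simpler proof of the main theorem of \cite{MorII}.

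Fix integers $n, N \geq 2$ and two lattices
$$L = \zz e_1 \oplus \zz e_2 \oplus \dots \oplus \zz e_n, \qquad L' = \zz Ne_1 \oplus \zz e_2 \oplus \dots \oplus \zz e_n$$
in $V = L \otimes \qq$, and put $\Lambda = \Hom(L,\zz)$. A family $\abar$ of $n-1$ forms in $\Lambda$ and a lattice $M \subset V$ determine a multiple elliptic Gamma function $G_{\abar}(v)(w,x,M)$ of $v \in V/M$, $w \in \cc$ and $x \in \Hom(L,\cc)$. A family of $n$ forms determines a Bernoulli rational function $B_{a_1,\dots,a_n}(v)(w,x,M)$. The definitions are given in section \ref{sec:def}. The smoothed functions are
\begin{align*}
G_{\abar}(v)(w,x,L,L') &= G_{\abar}(v)(w,x,L')^N \big/\, G_{\abar}(v)(w,x,L),\\
B_{a_1,\dots,a_n}(v)(w,x,L,L') &= N B_{a_1,\dots,a_n}(v)(w,x,L') - B_{a_1,\dots,a_n}(v)(w,x,L).
\end{align*}

Non-zero forms $a_1,\dots,a_n$ are called \emph{well placed} unless they have rank $n-1$ and $0$ lies in their convex hull. If they have rank $n$, their \emph{primitive dual basis} in $M$ consists of the primitive vectors $\alpha_1,\dots,\alpha_n \in M$ with $a_j(\alpha_j)>0$ and $a_j(\alpha_k)=0$ for $k \neq j$. The lattice $L'$ is called \emph{good} for $a_1,\dots,a_n$ if their rank is less than $n$, or if each vector of their primitive dual basis in $L$ generates $L/L'$. (In \cite{MorII} the forms are also required to be primitive on $L'$. We shall not need this.) All identities between Gamma functions are identities of meromorphic functions of $w$, valid for every $x$ at which their terms are defined.

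\begin{theorem}[{\cite[Theorem 1]{MorII}}]\label{thm:main}
Let $a_1,\dots,a_n \in \Lambda$ be well placed non-zero forms for which $L'$ is good, and let $v \in V/L'$. There is an integer $b = b(a_1,\dots,a_n,v)$, independent of $w$ and $x$, such that
\begin{equation}\label{eq:main}
\prod_{j=1}^n G_{a_1,\dots,\widehat{a_j},\dots,a_n}(v)(w,x,L,L')^{(-1)^{j+1}} = \exp\left(\frac{2i\pi b}{\DD}\right),
\end{equation}
where $\DD = \prod_{p \mid N} p^{\lfloor n/(p-1) \rfloor}$.
\end{theorem}

\begin{corollary}\label{cor:main}
The $\DD$-th power of the left-hand side of \eqref{eq:main} is $1$.
\end{corollary}

As in \cite{MorII}, the theorem is obtained from two statements. The first is the modular property for a single lattice, which is \cite[Theorem 2]{MorII}.

\begin{theorem}\label{thm:mod}
For well placed non-zero forms $a_1,\dots,a_n \in \Lambda$ and any rank $n$ lattice $M \subset V$,
\begin{equation}\label{eq:mod}
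\prod_{j=1}^n G_{a_1,\dots,\widehat{a_j},\dots,a_n}(v)(w,x,M)^{(-1)^{j+1}} = \ee\bigl(B_{a_1,\dots,a_n}(v)(w,x,M)\bigr).
\end{equation}
\end{theorem}

The second is a variant of \cite[Theorem 3]{MorII}.

\begin{theorem}\label{thm:smooth}
Let $a_1,\dots,a_n \in \Lambda$ be independent forms for which $L'$ is good, with primitive dual basis $\alpha_1,\dots,\alpha_n$ in $L$. Put $\epsilon = \sign\det(a_1,\dots,a_n)$ and $P_L = (v+L) \cap \sum_k [0,1)\alpha_k$. Then
\begin{equation}\label{eq:smooth}
B_{a_1,\dots,a_n}(v)(w,x,L,L') = \epsilon \sum_{\chi \neq 1} \sum_{\delta \in P_L} \frac{\chi(\delta - v)}{\prod_{k=1}^n (1-\chi(\alpha_k))},
\end{equation}
where $\chi$ runs over the non-trivial characters of $L/L'$.
\end{theorem}

The proofs below use no earlier result on elliptic Gamma functions, cones or Dedekind sums. They consist of three arguments, and we now say what each one replaces and what it owes to earlier work.

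The main simplification concerns Theorem \ref{thm:mod} in rank $n-1$. Morain reduces this case to an identity between indicator functions of cones, and we keep his reduction. He then proves the identity by deriving rules for a table of signs, showing that each point lies in no cone or in exactly two, and comparing parities \cite[\S 2.2]{MorII}. We observe instead that the terms of the identity are the jumps of one step function on the real line, so that their sum telescopes (Lemma \ref{lem:jump}). The signed cones involved are those of the polar decomposition of Varchenko \cite{Var} and Lawrence \cite{Law}. Berline and Vergne \cite{BV} handle such cones as polynomials in indicator functions of half-spaces, as we do.

In rank $n$, Theorem \ref{thm:mod} is quoted in \cite{MorII} from \cite{MorI}. There it is deduced from Narukawa's theorem, whose proof goes through the multiple sine functions. We apply the residue theorem directly to the generating function of the cone. The integrand and the idea of summing its residues come from Narukawa \cite[\S 4]{Nar} (see \cite{Win} for more general cones), and the logarithmic expansion is that of \cite{FV,Nis}. Integrating over full circles makes the multiple sine functions unnecessary.

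Finally, the smoothing in \cite[\S 3]{MorII}, which follows \cite{CD}, involves periodic Bernoulli polynomials, their distribution relations and Fourier transforms, and the different of a cyclotomic field. None of these is needed if one smooths the generating function before expanding it. This use of characters goes back to Cassou-Nogu\`es \cite{CN}; see \cite[\S 4.3]{DS} for a sublattice of prime index. Denominators of the shape $\DD$ already occur in the work of Zagier \cite{Zag}.

Section \ref{sec:mod} contains the definitions and the proof of Theorem \ref{thm:mod}. Theorems \ref{thm:smooth} and \ref{thm:main} are proved in section \ref{sec:smooth}, and section \ref{sec:cohom} restates the result in terms of cochains.

\section{The modular property}\label{sec:mod}

Throughout this section we fix a rank $n$ lattice $M \subset V$, a vector $v \in V$ and a $\qq$-linear map $x : V \to \cc$. For $\delta \in V$ we put $z_\delta = w + x(\delta)$. The symbol $[S]$ is $1$ if the statement $S$ holds and $0$ otherwise. Determinants of linear forms are taken in the basis dual to $e_1,\dots,e_n$.

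\subsection{The functions $G$ and $B$}\label{sec:def}

Let $\abar = (a_1,\dots,a_{n-1})$. If these forms are dependent, then $G_{\abar} = 1$ by convention. Otherwise, let $\gamma \in M$ be the primitive vector such that $a \mapsto \det(a_1,\dots,a_{n-1},a)$ is a positive multiple of $a \mapsto a(\gamma)$. It spans the common kernel of the $a_k$. If $x(\gamma) \neq 0$, the form $\Im(x/x(\gamma))$ vanishes at $\gamma$, so that
$$\Im(x/x(\gamma)) = c_1a_1 + \dots + c_{n-1}a_{n-1}, \qquad c_k \in \rr.$$
The function $G_{\abar}$ is defined at those $x$ for which $x(\gamma)$ and all the $c_k$ are non-zero, a condition which does not depend on $M$. Let $\nu$ be the number of negative $c_k$, and let
$$C^{\pm} = \{\delta \in v+M \mid \text{for all } k,\ a_k(\delta) \geq 0 \text{ if and only if } \pm c_k > 0\}.$$
Following \cite[\S 1]{MorII}, we define $G_{\abar} = G_{\abar}(v)(w,x,M)$ by
\begin{equation}\label{eq:defG}
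G_{\abar}^{(-1)^\nu} = \prod_{\delta \in C^-/\zz\gamma} \left(1-\ee\left(\frac{-z_\delta}{x(\gamma)}\right)\right) \prod_{\delta \in C^+/\zz\gamma} \left(1-\ee\left(\frac{z_\delta}{x(\gamma)}\right)\right)^{(-1)^n}.
\end{equation}
On $C^\pm$ we have $\pm\Im(x(\delta)/x(\gamma)) = \sum_k |c_k a_k(\delta)|$. Hence both products converge absolutely and define non-zero meromorphic functions of $w$. (Grouping the factors by cosets of a sublattice gives the expression of $G_{\abar}$ as a finite product of Nishizawa's functions recalled in \cite[\S 2.1]{MorII}.)

Now take $n$ forms $a_1,\dots,a_n$. If they are dependent, then $B_{a_1,\dots,a_n} = 0$. Otherwise, let $\alpha_1,\dots,\alpha_n$ be their primitive dual basis in $M$, put $\omega_k = x(\alpha_k)$ and $\epsilon = \sign\det(a_1,\dots,a_n)$, and let $P_M$ be the finite set $(v+M) \cap \sum_k [0,1)\alpha_k$. Then
\begin{equation}\label{eq:defB}
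B_{a_1,\dots,a_n}(v)(w,x,M) = \epsilon \Res_{t=0} \frac{f_M(t)}{t}, \qquad f_M(t) = \sum_{\delta \in P_M} \frac{\ee(tz_\delta)}{\prod_{k=1}^n (1-\ee(t\omega_k))}.
\end{equation}
This is the definition of \cite{MorII} with $t$ replaced by $2i\pi t$, which leaves the constant term unchanged.

\subsection{Proof of the modular property}

If $a_1,\dots,a_n$ have rank at most $n-2$, both sides of \eqref{eq:mod} are $1$ by convention. We first rewrite \eqref{eq:defG}, and then treat the ranks $n-1$ and $n$.

\subsubsection{Signed cones}

Let $a_1,\dots,a_{n-1}$ be independent. For a form $y = \sum_k c_ka_k$ with non-zero real coefficients and for $\delta \in V$, put
$$\kappa(y,\delta) = \prod_{k} \bigl([a_k(\delta) \geq 0] - [c_k<0]\bigr).$$
For $\eta = \pm\gamma$, put
$$E(\eta) = \prod_{\delta \in (v+M)/\zz\eta} \left(1-\ee\left(\frac{z_\delta}{x(\eta)}\right)\right)^{\kappa(y_\eta,\delta)}, \qquad y_\eta = \Im(x/x(\eta)).$$
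The $k$-th factor of $\kappa$ is $[a_k(\delta) \geq 0]$ if $c_k>0$ and $-[a_k(\delta)<0]$ if $c_k<0$. So for $\delta \in v+M$,
$$\kappa(y_\gamma,\delta) = (-1)^{\nu}[\delta \in C^+], \qquad \kappa(y_{-\gamma},\delta) = (-1)^{n-1-\nu}[\delta \in C^-],$$
and \eqref{eq:defG} reads $G_{\abar} = (E(\gamma)/E(-\gamma))^{(-1)^n}$.

Given $n$ forms, we write $G_j, E_j, \kappa_j, \gamma_j$ for the objects attached to the family $(a_k)_{k \neq j}$. Suppose that this family is independent, and let $\eta$ be either of the two primitive vectors of $M$ in its common kernel. Choose a form $a$ with $a(\eta)>0$ and put
\begin{equation}\label{eq:lambda}
\lambda_j = \det(a_1,\dots,a_{j-1},a,a_{j+1},\dots,a_n).
\end{equation}
Moving $a$ to the last position shows that $\gamma_j = (-1)^{n-j}\sign(\lambda_j)\,\eta$. Therefore
\begin{equation}\label{eq:GE}
G_j^{(-1)^{j+1}} = \left(\frac{E_j(-\eta)}{E_j(\eta)}\right)^{\sign(\lambda_j)}.
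\end{equation}

\subsubsection{Rank $n-1$: the jumps add up to zero}

\begin{lemma}\label{lem:jump}
Let $a_1,\dots,a_n$ have rank $n-1$ and satisfy a relation $\sum_k \lambda_ka_k = 0$ with coefficients of both signs. Put $J = \{j \mid \lambda_j \neq 0\}$. Let $y$ be a real linear combination of the $a_k$ whose coordinates in each of the bases $(a_k)_{k \neq j}$, $j \in J$, are all non-zero. Then for every $\delta \in V$,
$$\sum_{j \in J} \sign(\lambda_j)\,\kappa_j(y,\delta) = 0.$$
\end{lemma}

\begin{proof}
Write $y = \sum_{k=1}^n c_ka_k$ and put $c_k(t) = c_k + t\lambda_k$, so that $y = \sum_k c_k(t)a_k$ for all $t \in \rr$. Consider the step function
$$K(t) = \prod_{k=1}^n \bigl([a_k(\delta) \geq 0] - [c_k(t)<0]\bigr).$$
Its $j$-th factor is constant if $j \notin J$. If $j \in J$, this factor has a single jump, equal to $\sign(\lambda_j)$, at the zero $t_j$ of $c_j(t)$. The numbers $c_k(t_j)$, $k \neq j$, are the coordinates of $y$ in the basis $(a_k)_{k \neq j}$, so they are non-zero. Hence the other factors are constant near $t_j$, with product $\kappa_j(y,\delta)$. The sum in the lemma is thus the sum of the jumps of $K$, which is $K(+\infty) - K(-\infty)$.

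If $K(+\infty) \neq 0$, then $a_k(\delta) \geq 0$ whenever $\lambda_k>0$, and $a_k(\delta)<0$ whenever $\lambda_k<0$. Since some $\lambda_k$ is negative, this gives $\sum_k \lambda_ka_k(\delta)>0$, a contradiction. So $K(+\infty) = 0$, and changing the signs of all the $\lambda_k$ gives $K(-\infty) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod} in rank $n-1$]
Let $\eta \in M$ be a primitive vector in the common kernel of $a_1,\dots,a_n$. Choose one form $a$ with $a(\eta)>0$ and define $\lambda_1,\dots,\lambda_n$ by \eqref{eq:lambda}. Since $a$ is not in the span of the $a_k$, we have $\lambda_j = 0$ exactly when $(a_k)_{k \neq j}$ is dependent, and then $G_j = 1$. Cramer's rule gives the non-trivial relation
$$\sum_j \lambda_ja_j = \det(a_1,\dots,a_n)\,a = 0,$$
which has coefficients of both signs because the forms are well placed. Lemma \ref{lem:jump} applies to $y_\eta$ and $y_{-\eta}$, since the $G_j$ are defined at $x$. It shows that in each of the two absolutely convergent products $\prod_{j \in J} E_j(\pm\eta)^{\sign(\lambda_j)}$, the factor indexed by any $\delta$ has total exponent $0$. By \eqref{eq:GE}, the left-hand side of \eqref{eq:mod} is $1$, as required.
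\end{proof}

\begin{remark}
In the example worked out in \cite[\S 2.2.3]{MorII} one may take $(c_k(t))_k = (2,\, 3-t,\, t-5,\, t)$. The three columns of the sign table given there are the signs of this vector at the jumps $t = 3, 5, 0$.
\end{remark}

\subsubsection{Rank $n$: the residues add up to zero}

\begin{proof}[Proof of Theorem \ref{thm:mod} in rank $n$]
We use the notation of \eqref{eq:defB}. By \eqref{eq:GE} with $\eta = \alpha_j$ and $a = a_j$, we have $G_j^{(-1)^{j+1}} = (E_j(-\alpha_j)/E_j(\alpha_j))^{\epsilon}$. So we must show that
\begin{equation}\label{eq:goal}
\prod_{j=1}^n \frac{E_j(-\alpha_j)}{E_j(\alpha_j)} = \ee\left(\Res_{t=0} \frac{f_M(t)}{t}\right).
\end{equation}
As the $G_j$ are defined at $x$, no quotient $\omega_k/\omega_j$ with $k \neq j$ is real. Hence the numbers $\sum_k s_k\omega_k$ with all $s_k$ small and positive fill a non-empty open subset of $\cc$, and by analytic continuation we may take $w$ in this set. Then for every $\delta \in P_M$ we can write
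\begin{equation}\label{eq:inside}
z_\delta = \sum_{k=1}^n s_{\delta,k}\,\omega_k \qquad \text{with } 0<s_{\delta,k}<1.
\end{equation}

\emph{Each $E_j$ is the exponential of a sum of residues.} Let $\eta = \pm\alpha_j$ and $\tau_k = \omega_k/x(\eta)$. Each class of $(v+M)/\zz\eta$ has a unique representative $\delta' = \delta + \sum_{k \neq j} r_k\alpha_k$ with $\delta \in P_M$ and $r_k \in \zz$, and
$$\kappa_j(y_\eta,\delta') = \prod_{k \neq j} \bigl([r_k \geq 0] - [\Im\tau_k<0]\bigr).$$
When this is non-zero, $\Im(z_{\delta'}/x(\eta)) = \sum_{k \neq j} (s_{\delta,k}+r_k)\Im\tau_k$ is positive. We may therefore expand every factor of $E_j(\eta)$ by $\log(1-u) = -\sum_{m \geq 1} u^m/m$, and the resulting multiple series converges absolutely. We sum over each $r_k$ using
$$\sum_{r \in \zz} \bigl([r \geq 0] - [\,|q|>1\,]\bigr)\,q^r = \frac{1}{1-q} \qquad (|q| \neq 0,1)$$
with $q = \ee(m\tau_k)$. This gives
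\begin{equation}\label{eq:Eres}
\begin{aligned}
E_j(\pm\alpha_j) &= \exp\left(-\sum_{m \geq 1} \frac1m \sum_{\delta \in P_M} \frac{\ee(\pm m z_\delta/\omega_j)}{\prod_{k \neq j} (1-\ee(\pm m\omega_k/\omega_j))}\right)\\
&= \ee\left(\pm\sum_{m \geq 1}\ \Res_{t = \pm m/\omega_j} \frac{f_M(t)}{t}\right),
\end{aligned}
\end{equation}
because $1/(t(1-\ee(t\omega_j)))$ has a simple pole with residue $\mp 1/(2i\pi m)$ at $t = \pm m/\omega_j$. The points $\pm m/\omega_j$ are pairwise distinct and include all non-zero poles of $f_M(t)/t$. So \eqref{eq:goal} follows from \eqref{eq:Eres} once we know that the sum of all residues of $f_M(t)/t$ is zero.

\emph{The sum of all residues is zero.} There are arbitrarily large $R$ such that every $R|\omega_k|$ is at distance at least $\frac{1}{4n}$ from $\zz$, since each $k$ excludes a set of $R$ of density $\frac{1}{2n}$. On such a circle $|t| = R$, every $t\omega_k$ is at distance at least $\frac{1}{4n}$ from $\zz$. For $0<s<1$, the function $\ee(su)/(1-\ee(u))$ is bounded at that distance from $\zz$, and tends to $0$ uniformly as $|\Im u| \to \infty$. Now \eqref{eq:inside} gives
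$$f_M(t) = \sum_{\delta \in P_M} \prod_{k=1}^n \frac{\ee(s_{\delta,k}\,t\omega_k)}{1-\ee(t\omega_k)},$$
and $|\Im(t\omega_1)| + |\Im(t\omega_2)| \to \infty$ as $|t| \to \infty$, because $\omega_1/\omega_2 \notin \rr$. Hence $f_M \to 0$ uniformly on our circles, so $\oint_{|t|=R} f_M(t)\,dt/t \to 0$. The residue theorem concludes the proof.
\end{proof}

\section{The smoothing operation}\label{sec:smooth}

We now compare the generating functions $f_L$ and $f_{L'}$, and then bound the denominator of the resulting constant.

\subsection{The smoothed generating function is regular at the origin}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Each $\alpha_k$ has order $N$ in $L/L'$, so the primitive dual basis in $L'$ is $N\alpha_1,\dots,N\alpha_n$. Thus $P_{L'}$ consists of those points $\delta + \sum_k r_k\alpha_k$, with $\delta \in P_L$ and integers $0 \leq r_k<N$, which lie in $v+L'$. For $\delta' \in v+L$ we have $N[\delta' \in v+L'] = \sum_\chi \chi(\delta'-v)$, the sum being over all characters of $L/L'$. With $q_k = \ee(tx(\alpha_k))$, we get
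\begin{align*}
Nf_{L'}(t) &= \sum_{\chi} \sum_{\delta \in P_L} \chi(\delta-v)\,\ee(tz_\delta) \prod_{k=1}^n \frac{\sum_{r=0}^{N-1} (\chi(\alpha_k)q_k)^r}{1-q_k^N}\\
&= \sum_{\chi} \sum_{\delta \in P_L} \frac{\chi(\delta-v)\,\ee(tz_\delta)}{\prod_{k=1}^n (1-\chi(\alpha_k)q_k)}.
\end{align*}
The trivial character contributes $f_L(t)$. For $\chi \neq 1$ we have $\chi(\alpha_k) \neq 1$ for all $k$, since $\alpha_k$ generates $L/L'$. Therefore $Nf_{L'} - f_L$ is holomorphic at $t = 0$, and evaluating it there gives \eqref{eq:smooth}.
\end{proof}

\begin{remark}
Grouping the characters by their order turns \eqref{eq:smooth} into a sum of cyclotomic traces. Up to a factor $(-1)^n$, it is the sum in \cite[Theorem 3]{MorII}, provided that the representatives used there are chosen in $L'$.
\end{remark}

\subsection{Its value at the origin has bounded denominator}

\begin{proof}[Proof of Theorem \ref{thm:main}]
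By Theorem \ref{thm:mod} for $L$ and for $L'$, the left-hand side of \eqref{eq:main} is $\ee(S)$, where $S = B_{a_1,\dots,a_n}(v)(w,x,L,L')$. If the forms are dependent, then $S = 0$ and we take $b = 0$. Otherwise $S$ is given by \eqref{eq:smooth}. It depends only on the forms and on $v \bmod L'$. It is rational, because the Galois group of $\qq(\ee(1/N))$ permutes the non-trivial characters.

Let $p$ be a prime, and extend the valuation $\ord_p$ to $\qq(\ee(1/N))$, with $\ord_p(p) = 1$. Let $\xi \neq 1$ be an $N$-th root of unity. Some power $\zeta$ of $\xi$ has prime order $\ell \mid N$, and $1-\xi$ divides each factor of $\ell = \prod_{r=1}^{\ell-1} (1-\zeta^r)$ in $\zz[\xi]$. Hence
$$\ord_p(1-\xi) \leq \frac{\ord_p(\ell)}{\ell-1} \leq \frac{[\,p \mid N\,]}{p-1}.$$
Each term of \eqref{eq:smooth} is a root of unity divided by $n$ numbers of the form $1-\xi$. So $\ord_p(S) \geq 0$ if $p \nmid N$, and $\ord_p(S) \geq -n/(p-1)$ if $p \mid N$. As $S$ is rational, the second bound improves to $\ord_p(S) \geq -\lfloor n/(p-1) \rfloor$. Thus $b = \DD\,S$ is an integer, and \eqref{eq:main} holds.
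\end{proof}

\section{Cohomological interpretation}\label{sec:cohom}

We close by recalling from \cite[\S 4]{MorII} why \eqref{eq:main} is called a cocycle relation. Let $\Gamma$ be the congruence subgroup of $\mathrm{SL}(L)$ which stabilises $L'$. An element $g \in \Gamma$ acts on linear forms and on $x$ by composition with $g^{-1}$, and definition \eqref{eq:defG} shows that
$$G_{g\abar}(gv)(w,gx,L,L') = G_{\abar}(v)(w,x,L,L').$$
For a non-zero form $a \in \Lambda$, the map
$$(g_1,\dots,g_{n-1}) \longmapsto \left((v,w,x) \mapsto G_{g_1a,\dots,g_{n-1}a}(v)(w,x,L,L')^{\DD}\right)$$
is therefore a homogeneous multiplicative $(n-2)$-cochain on $\Gamma$. By Corollary \ref{cor:main}, its coboundary is trivial at every $(g_1,\dots,g_n)$ such that the forms $g_1a,\dots,g_na$ are well placed and $L'$ is good for them.

\begin{thebibliography}{FHRZ08}

\bibitem[BCG23]{BCG} N. Bergeron, P. Charollois and L. E. Garc\'ia. Elliptic units for complex cubic fields. arXiv:2311.04110, 2023.

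\bibitem[BV11]{BV} N. Berline and M. Vergne. Analytic continuation of a parametric polytope and wall-crossing. arXiv:1104.1885, 2011.

\bibitem[CD14]{CD} P. Charollois and S. Dasgupta. Integral Eisenstein cocycles on $\mathrm{GL}_n$, I: Sczech's cocycle and $p$-adic $L$-functions of totally real fields. \emph{Camb. J. Math.}, 2:49--90, 2014.

\bibitem[CN79]{CN} P. Cassou-Nogu\`es. Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques. \emph{Invent. Math.}, 51:29--59, 1979.

\bibitem[DS14]{DS} S. Dasgupta and M. Spie{\ss}. The Eisenstein cocycle, partial zeta values and Gross--Stark units. arXiv:1411.4025, 2014.

\bibitem[FHRZ08]{FHRZ} G. Felder, A. Henriques, C. A. Rossi and C. Zhu. A gerbe for the elliptic gamma function. \emph{Duke Math. J.}, 141:1--74, 2008.

\bibitem[FV00]{FV} G. Felder and A. Varchenko. The elliptic gamma function and $\mathrm{SL}(3,\zz) \ltimes \zz^3$. \emph{Adv. Math.}, 156:44--76, 2000.

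\bibitem[Gra26]{Gray} T. Gray. Cocycle relations and elliptic Gamma values. arXiv:2610.10365, 2026.

\bibitem[Law91]{Law} J. Lawrence. Polytope volume computation. \emph{Math. Comp.}, 57:259--271, 1991.

\bibitem[Mor25]{MorI} P. L. L. Morain. Geometric families of multiple elliptic Gamma functions and arithmetic applications, I. arXiv:2510.16515, 2025.

\bibitem[Mor26a]{MorII} P. L. L. Morain. Geometric families of multiple elliptic Gamma functions and arithmetic applications, II. arXiv:2602.06561, 2026.

\bibitem[Mor26b]{MorIII} P. L. L. Morain. Geometric families of multiple elliptic Gamma functions and arithmetic applications, III. arXiv:2610.12169, 2026.

\bibitem[Nar04]{Nar} A. Narukawa. The modular properties and the integral representations of the multiple elliptic gamma functions. \emph{Adv. Math.}, 189:247--267, 2004.

\bibitem[Nis01]{Nis} M. Nishizawa. An elliptic analogue of the multiple gamma function. \emph{J. Phys. A}, 34:7411--7421, 2001.

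\bibitem[Rui97]{Rui} S. N. M. Ruijsenaars. First order analytic difference equations and integrable quantum systems. \emph{J. Math. Phys.}, 38:1069--1146, 1997.

\bibitem[Var87]{Var} A. N. Varchenko. Combinatorics and topology of the disposition of affine hyperplanes in real space. \emph{Funct. Anal. Appl.}, 21:9--19, 1987.

\bibitem[Win16]{Win} J. Winding. Multiple elliptic gamma functions associated to cones. arXiv:1609.02384, 2016.

\bibitem[Zag73]{Zag} D. Zagier. Higher dimensional Dedekind sums. \emph{Math. Ann.}, 202:149--172, 1973.

\end{thebibliography}

\end{document}
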